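\documentclass[a4paper,12pt]{article}

\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Inverse spectral problem for differential pencils of arbitrary degree}
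\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the Sturm-Liouville equation whose potential is a polynomial of arbitrary degree in the spectral parameter, with complex-valued nonsmooth coefficients. We prove that all the coefficients are uniquely determined by the Weyl function, by two spectra, or by the eigenvalues and the weight numbers. Beyond the quadratic case, the matrix of spectral mappings is not a priori polynomially bounded, and the classical proof by Liouville's theorem breaks down. We replace it by a continuity argument for contour integrals of this matrix. The method also gives a local Borg-Marchenko theorem, a uniform logarithmic stability estimate, and uniqueness theorems for rational and fractional dependence on the spectral parameter. In contrast to the quadratic case, for every degree $n \ge 3$ local solvability of the inverse problem fails at a dense set of pencils.

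\section{Introduction} \label{sec:intr}

Let $n \ge 1$ be an integer and $q = (q_0, \dots, q_{n-1})$. We denote by $L = L(q)$ the boundary value problem
\begin{gather} \label{eqv}
-y'' + \bigl(\la^{n-1} q_{n-1}(x) + \dots + \la q_1(x) + q_0(x)\bigr) y = \la^n y, \quad x \in (0, \pi), \\ \label{bc}
y(0) = y(\pi) = 0,
\end{gather}
with the spectral parameter $\la$. The potentials $q_j$ are complex-valued, and $q$ belongs to the space $\mathcal Q_n$ defined by the conditions
\begin{equation} \label{class}
q_0 \in W_2^{-1}(0, \pi), \qquad q_j \in W_2^{s_j}(0, \pi), \quad s_j := \max\Bigl\{ 0, \frac{2j}{n} - \frac{3}{2} \Bigr\}, \quad j = \overline{1, n-1}.
\end{equation}
For $n \le 4$, the potentials $q_1, \dots, q_{n-1}$ are thus arbitrary $L_2$-functions. For every $n$ we have $s_j < 1/2$, so all functions of bounded variation are admissible. We fix $\sigma \in L_2(0, \pi)$ with $q_0 = \sigma'$, put $y^{[1]} := y' - \sigma y$, and understand \eqref{eqv}, as in \cite{SS99}, as the system
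\begin{equation} \label{sys}
\begin{bmatrix} y \\ y^{[1]} \end{bmatrix}' = \begin{bmatrix} \sigma & 1 \\ Z & -\sigma \end{bmatrix} \begin{bmatrix} y \\ y^{[1]} \end{bmatrix}, \qquad Z := -\la^n + W - \sigma^2, \quad W := \sum_{j = 1}^{n-1} \la^j q_j.
\end{equation}

For $n = 1$, the potential is determined by two spectra or by the spectral function, according to the theorems of Borg and Marchenko (see \cite{Borg46, Mar11, FY01}). A local form of this fact is due to Simon \cite{Sim99}. For the quadratic pencil, $n = 2$, inverse scattering was developed by Jaulent and Jean \cite{JJ72}. The problem on a finite interval was solved under reality and positivity assumptions by Gasymov and Guseinov \cite{GG81} and by Hryniv and Pronska \cite{HP12}. Buterin and Yurko \cite{BY12} treated complex-valued potentials by the method of spectral mappings. Bondarenko and Gaidel \cite{BG21}, whose paper is our starting point, proved uniqueness in $\mathcal Q_2$, as well as local solvability and stability near regular potentials.

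Pencils of higher degree are the Lax operators of the multi-component KdV hierarchies of Mart\'{\i}nez Alonso \cite{MA80} and of Antonowicz and Fordy \cite{AF87}. The development of an inverse scattering method for such systems and their generalizations is posed as a problem in \cite{KM24}. The inverse theory known to us for $n \ge 3$ concerns pencils in which the degree of the potential is at most one half of the degree of the leading term, that is, $q_j = 0$ for $j > n/2$ (see Jaulent and Jean \cite{JJ81} and Nabiev \cite{Nab06}). To the best of our knowledge, uniqueness without this restriction was open even for the cubic pencil with smooth coefficients.

The restriction has an analytic reason. The solutions of \eqref{eqv} behave like $e^{\pm \vv}$, where
$$
\vv = \rho \bigl(x + A_1(x) \la^{-1} + A_2(x) \la^{-2} + \dots\bigr), \qquad \rho^2 = -\la^n.
$$
Take two pencils with the same Weyl function, and let $\theta$ be the difference of their phases $\vv$. The entry $P_{12}$ of their matrix of spectral mappings is entire in $\la$ and is close to $\rho^{-1} \sinh \theta$. If $q_j = 0$ for $j > n/2$, then $\theta$ is bounded, and Liouville's theorem gives $P_{12} = 0$. In general, $\theta$ grows like $\la^{n/2 - 1}$, and no conclusion can be drawn from the growth of $P_{12}$.

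We use instead the fact that $\rho^{-1} \theta$ contains only negative powers of $\la$. Suppose that $\theta$ is moderately small on a large circle. Then an entire function can be close to $\rho^{-1} \sinh \theta$ on this circle only if $\theta$ is very small. Since $\theta$ vanishes at $x = 0$ and is continuous in $x$, it stays very small on the whole interval. This holds for every large circle, so $\theta = 0$. The matrix $P$ is taken from the method of spectral mappings \cite{FY01}, and the use of the Phragm\'en-Lindel\"of principle in local uniqueness follows Bennewitz \cite{Ben01}. The interpretation of the functions $A_l$ as times of the KdV hierarchy \cite{MMM97} served us as a heuristic guide.

The paper contains the following results.

\begin{itemize}
\item In Section~\ref{sec:uniq}, we prove the main Theorem~\ref{thm:uniq}: for every $n$, each of the three usual spectral characteristics determines all $n$ potentials $q \in \mathcal Q_n$. No self-adjointness, smallness, or simplicity of the spectrum is assumed. Theorem~\ref{thm:loc} is the local version.
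\item In Section~\ref{sec:stab}, we obtain a logarithmic stability estimate, uniform on bounded sets of potentials of bounded variation (Theorem~\ref{thm:stab}).
\item In Section~\ref{sec:sol}, we show that local solvability does not survive for $n \ge 3$. For a dense set of pencils, not even one weight number can be perturbed (Theorem~\ref{thm:rigid} and Corollary~\ref{cor:nosol}).
\item In Section~\ref{sec:rat}, uniqueness is extended to potentials that are rational in $\la$ (Theorem~\ref{thm:rat}) and to equations with arbitrary positive powers of the spectral parameter (Corollary~\ref{cor:frac}).
\end{itemize}

We do not obtain a characterization of the spectral data or a reconstruction formula for $n \ge 3$. We also do not know whether the smoothness required in \eqref{class} for $j > 3n/4$ can be dropped.

\section{Spectral data and asymptotics} \label{sec:prelim}

This section introduces the spectral characteristics and collects estimates for the solutions. Throughout the paper,
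$$
t := |\la|^{n/2}, \qquad \nu := \lfloor n/2 \rfloor,
$$
and $C$, $c$, $K$ are positive constants independent of $x$ and $\la$.

Let $U(x, \la)$ and $S(x, \la)$ solve \eqref{eqv} with $U = S^{[1]} = 1$ and $U^{[1]} = S = 0$ at $x = 0$. They are entire in $\la$. Gronwall's inequality for the vector $((1 + t) y, y^{[1]})$ gives
\begin{equation} \label{growth}
|U| + |S| + |U^{[1]}| + |S^{[1]}| \le K e^{Kt}, \quad x \in [0, \pi], \quad \la \in \mathbb C.
\end{equation}
The zeros of $\Delta(\la) := S(\pi, \la)$ are the eigenvalues of $L$. The zeros of $\Delta_1(\la) := U(\pi, \la)$ are the eigenvalues of the problem $L_1$ for \eqref{eqv} with $y^{[1]}(0) = y(\pi) = 0$. In both cases they are counted with the multiplicities of the zeros. The functions $\Delta$ and $\Delta_1$ have no common zeros. Define \textit{the Weyl function} and \textit{the Weyl solution} by
$$
M(\la) := -\frac{\Delta_1(\la)}{\Delta(\la)}, \qquad \Phi(x, \la) := U(x, \la) + M(\la) S(x, \la),
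$$
so that $\Phi(0, \la) = 1$ and $\Phi(\pi, \la) = 0$. Let $\la_k$ be the distinct eigenvalues of $L$ and $m_k$ their multiplicities. \textit{The spectral data} of $L$ consist of the numbers $\la_k$, $m_k$ and \textit{the weight numbers}
$$
M_{k,j} := \Res_{\la = \la_k} (\la - \la_k)^j M(\la), \quad j = \overline{0, m_k - 1}.
$$
Adding a constant to $\sigma$ shifts $M$ by a constant and does not change the spectral data.

\begin{ip} \label{ip:main}
Recover $q$ from the spectral data of $L$, from the spectra of $L$ and $L_1$, or from the Weyl function.
\end{ip}

Put $\rho := \sqrt{-\la^n}$ with $\re \rho \ge 0$, so that $|\rho| = t$. For $\ga \in (0, \pi/4]$, introduce the sets
$$
\Sigma_{\ga} := \{ \la \ne 0 \colon |\arg \rho| \le \tfrac{\pi}{2} - \ga \}, \qquad \Gamma := \{ \la \ne 0 \colon \re \la^n = 0 \} \subset \Sigma_{\ga}.
$$
The set $\Gamma$ consists of $2n$ rays, which divide the plane into sectors of opening $\pi/n$. We will use the following theorems of Phragm\'en and Lindel\"of \cite[Section~5.6]{Tit39}.

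\medskip

(PL) \textit{Let $f$ be analytic for large $|\la|$ in a closed sector of opening at most $\pi/n$, and let $|f| \le \exp(C |\la|^{p})$ with some $p < n$. If $f$ is bounded on the two sides, then it is bounded in the sector for large $|\la|$. If $f$ has finite limits along both sides, then these limits are equal, and $f$ tends to their common value uniformly in the sector.}

\medskip

Define $c_l(x)$, $A_l(x)$ for $l = \overline{1, \nu}$ and \textit{the phase} $\vv$ by the formulas
\begin{gather} \nonumber
\Bigl( 1 - \sum_{l = 1}^{\nu} q_{n-l}(x) \zeta^l \Bigr)^{1/2} = 1 + \sum_{l = 1}^{\nu} c_l(x) \zeta^l + O(\zeta^{\nu + 1}), \quad \zeta \to 0, \\ \label{phase}
A_l(x) := \int_0^x c_l(s) \, ds, \qquad \vv(x, \la) := \rho \Bigl( x + \sum_{l = 1}^{\nu} A_l(x) \la^{-l} \Bigr).
\end{gather}
In particular, $c_1 = -q_{n-1}/2$. We check in the Appendix that $c_l \in L_1(0, \pi)$. Denote by $\mathcal B_{\Omega}$ the set of all $q$ such that $\sup |q_j| + \Var q_j \le \Omega$, $j = \overline{0, n-1}$. For such $q$, we take $\sigma(x) = \int_0^x q_0$.

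\begin{lem} \label{lem:E}
Let $q \in \mathcal Q_n$ and $\ga \in (0, \pi/4]$. There exist $t_0 \ge 1$ and a nonincreasing function $\eps = \eps(t)$, $t \ge t_0$, tending to zero, with the following property. For $\la \in \Sigma_{\ga}$, $t \ge t_0$, equation \eqref{eqv} has solutions $E_{\pm}$ such that $E_{\pm}(0, \la) = 1$ and
\begin{gather} \label{asE}
E_{\pm} = e^{\pm \vv}(1 + O(\eps)), \qquad E_{\pm}^{[1]} = \pm \rho E_{\pm} (1 + O(\eps)), \\ \label{mono}
\re \bigl(\vv(x_2, \la) - \vv(x_1, \la)\bigr) \ge c t (x_2 - x_1) - C, \quad 0 \le x_1 \le x_2 \le \pi,
\end{gather}
uniformly in $x \in [0, \pi]$. If $q \in \mathcal B_{\Omega}$ and $n \ge 2$, one can take $\eps(t) = C t^{-1/n}$, and all the constants depend only on $n$, $\ga$, $\Omega$. If $q \in \mathcal B_{\Omega}$ and $n \ge 3$, then, for each fixed $x \in (0, \pi)$,
\begin{equation} \label{fine}
\frac{E_{\pm}^{[1]}(x, \la)}{\pm \rho E_{\pm}(x, \la)} = 1 - \frac{q_{n-1}(x \mp 0)}{2 \la} + o\Bigl( \frac{1}{\la} \Bigr), \quad \la \in \Sigma_{\ga}, \quad |\la| \to \iy.
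\end{equation}
\end{lem}

The lemma is proved in the Appendix. It yields the asymptotics of $S$ and $\Phi$ as follows. We have
\begin{equation} \label{SPhi}
S = \frac{E_+ - E_-}{E_+^{[1]}(0, \la) - E_-^{[1]}(0, \la)}, \qquad \Phi = \frac{E_- - b E_+}{1 - b}, \quad b := \frac{E_-(\pi, \la)}{E_+(\pi, \la)}.
\end{equation}
By \eqref{mono}, $|E_-/E_+| \le C e^{-ctx}$ and $|b E_+ / E_-| \le C e^{-ct(\pi - x)}$. Put $\eps_x(t) := \eps(t) + e^{-ct(\pi - x)}$ and increase $t_0$ if necessary. Then, for $\la \in \Sigma_{\ga}$, $t \ge t_0$,
\begin{equation} \label{asS}
\begin{aligned}
2 \rho S & = e^{\vv} - e^{-\vv} + O(\eps e^{\vv}), \qquad & 2 S^{[1]} & = e^{\vv} + e^{-\vv} + O(\eps e^{\vv}), \\
\Phi & = e^{-\vv} (1 + O(\eps_x)), & \Phi^{[1]} & = -\rho e^{-\vv} (1 + O(\eps_x)).
\end{aligned}
\end{equation}
In particular, $|\Delta| \ge c/t$ and $M = -\rho (1 + o(1))$ in this region.

\begin{remark} \label{rem:W0}
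The relations \eqref{asE}, \eqref{mono}, \eqref{asS}, and \eqref{growth} for large $|\la|$ hold on any finite interval. They remain valid if one adds to $W$ a term $W_0(x, \la)$ which is bounded in $L_1$ for large $|\la|$. The proof in the Appendix covers this case.
\end{remark}

Below, $\tilde L = L(\tilde q)$ is a second problem with $\tilde q \in \mathcal Q_n$. A tilde marks its objects, and a hat marks differences, for example, $\hat M = M - \tilde M$. We choose $t_0$ and $\eps$ common to both problems.

\begin{lem} \label{lem:M}
(i) If $\hat M$ has finitely many poles, then it is a rational function.

(ii) If the spectra of $L$ and $L_1$ coincide with those of $\tilde L$ and $\tilde L_1$, respectively, then $M = \tilde M$.

(iii) The problem $L$ has infinitely many eigenvalues.
\end{lem}

\begin{proof}
An entire quotient of two entire functions of order at most $n/2$ has order at most $n/2$. In (i), the product of $\hat M$ and a suitable polynomial is such a quotient, and it grows polynomially on $\Gamma$. By (PL), it is a polynomial. In (ii), $M/\tilde M$ is such a quotient and tends to $1$ on $\Gamma$, so it equals $1$. If (iii) failed, $M$ would be rational by the same argument. This is impossible, because $M \la^{-n/2} \to \pm \ii$ on the rays $\arg \la = \pm \pi/(2n)$.
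\end{proof}

\section{Uniqueness} \label{sec:uniq}

In this section, we prove the main theorem and its local version. The central step is Lemma~\ref{lem:key}. It is stated in a quantitative form, which will also give stability.

\begin{thm} \label{thm:uniq}
Let $n \ge 1$ and $q, \tilde q \in \mathcal Q_n$. Suppose that one of the following conditions holds:

(i) $L$ and $\tilde L$ have the same spectral data;

(ii) the spectra of $L$ and $L_1$ coincide with those of $\tilde L$ and $\tilde L_1$, respectively;

(iii) $M = \tilde M$.

\noindent Then $q_j = \tilde q_j$ for all $j = \overline{0, n-1}$.
\end{thm}

\begin{thm} \label{thm:loc}
Let $q, \tilde q \in \mathcal Q_n$ and $0 < a \le \pi$. The equalities $\sigma = \tilde \sigma$ and $q_j = \tilde q_j$, $j = \overline{1, n-1}$, hold a.e.\ on $(0, a)$ if and only if, for every $b < a$,
$$
\hat M(\la) = O(e^{-2 b \re \rho}), \quad \la \in \Gamma, \quad |\la| \to \iy.
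$$
\end{thm}

For a rational function $h(\la)$, define \textit{the matrix of spectral mappings}
\begin{equation} \label{defP}
P(x, \la) = [P_{jk}]_{j,k = 1}^2 := \begin{bmatrix} U & S \\ U^{[1]} & S^{[1]} \end{bmatrix} \begin{bmatrix} 1 & 0 \\ h & 1 \end{bmatrix} \begin{bmatrix} \tilde U & \tilde S \\ \tilde U^{[1]} & \tilde S^{[1]} \end{bmatrix}^{-1}.
\end{equation}
It is analytic in $\la$ away from the poles of $h$, $\det P = 1$, and $|P_{jk}| \le K e^{Kt}$ for large $|\la|$. By \eqref{sys},
\begin{equation} \label{odeP}
\begin{aligned}
P_{11}' & = \hat \sigma P_{11} + P_{21} - \tilde Z P_{12}, & P_{12}' & = (\sigma + \tilde \sigma) P_{12} + P_{22} - P_{11}, \\
P_{21}' & = Z P_{11} - \tilde Z P_{22} - (\sigma + \tilde \sigma) P_{21}, \qquad & P_{22}' & = -\hat \sigma P_{22} - P_{21} + Z P_{12}.
\end{aligned}
\end{equation}
Substituting $U = \Phi - M S$ and $\tilde U = \tilde \Phi - \tilde M \tilde S$ into \eqref{defP}, we find
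$$
P_{12} = S \tilde \Phi - \Phi \tilde S + (\hat M - h) S \tilde S, \qquad P_{11} = \Phi \tilde S^{[1]} - S \tilde \Phi^{[1]} - (\hat M - h) S \tilde S^{[1]}.
$$
Put
$$
\theta(x, \la) := \vv - \tilde \vv = \rho \sum_{l = 1}^{\nu} \hat A_l(x) \la^{-l}.
$$
Then \eqref{asS} implies, for $\la \in \Sigma_{\ga}$, $t \ge t_0$,
\begin{equation} \label{asP}
|\rho P_{12} - \sinh \theta| + |P_{11} - \cosh \theta| \le C \eps_x(t) e^{|\re \theta|} + C \bigl| (\hat M - h) e^{\vv + \tilde \vv} \bigr|.
\end{equation}
The functions $\rho^{-1} \sinh \theta$ and $\cosh \theta$ are even in $\rho$. Hence they are single-valued and analytic for $\la \ne 0$.

\begin{lem} \label{lem:alg}
If $P_{12}(x, \la) = 0$ for $x \in [0, a]$ and all $\la$ in a nonempty open set, then $q_j = \tilde q_j$ on $(0, a)$ for $j = \overline{0, n-1}$. If, in addition, $h = 0$, then $\sigma = \tilde \sigma$ a.e.\ on $(0, a)$.
\end{lem}

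\begin{proof}
The equation for $P_{12}$ gives $P_{11} = P_{22}$. Since $\det P = 1$ and $P_{11}(0, \la) = 1$, continuity in $x$ yields $P_{11} = P_{22} = 1$. Now the equation for $P_{11}$ gives $P_{21} = -\hat \sigma$, and the equation for $P_{21}$ gives $P_{21}' = \hat W$. Thus $\hat \sigma(x) = -h(\la) - \int_0^x \hat W(s, \la) \, ds$ a.e. It remains to differentiate and to compare the powers of $\la$.
\end{proof}

The next lemma transfers an estimate from $\Gamma$ to a whole circle. The circle crosses the directions $\re \rho = 0$, where no asymptotic formulas are available.

\begin{lem} \label{lem:circ}
Let $K, t_0 \ge 1$. There exist $T_0$ and $C$, depending only on $K$ and $t_0$, with the following property. Let $T = R^{n/2} \ge T_0$, and let $B_0, \dots, B_{\nu}$ be complex numbers such that
$$
\eta := \sum_{l = 0}^{\nu} |B_l| R^{n/2 - l} \le 1.
$$
Put $\theta := \rho \sum_{l = 0}^{\nu} B_l \la^{-l}$. Suppose that $F(\la)$ is analytic for $t \ge t_0$, satisfies $|F| \le K e^{Kt}$ there, and
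\begin{equation} \label{hyp}
|\rho F - \sinh \theta| \le \psi(t) e^{|\theta|}, \quad \la \in \Gamma, \quad t_0 \le t \le T^4,
\end{equation}
with some function $\psi$. Then
\begin{equation} \label{concl}
|\rho F - \sinh \theta| \le C \psi_T \quad \text{for} \:\: |\la| = R, \qquad \psi_T := \frac{1}{T} + \sup_{t_0 \le t \le T^4} \psi(t) \min\Bigl\{ 1, \frac{t}{T} \Bigr\}.
\end{equation}
The same is true with $F - \cosh \theta$ in place of $\rho F - \sinh \theta$ in both \eqref{hyp} and \eqref{concl}.
\end{lem}

\begin{proof}
Put $u := t/T$. The exponents $n/2 - l$ lie in $[0, n/2]$, so $|\theta| \le \max\{ 1, u \}$. Fix a sector between two neighbouring rays of $\Gamma$. A branch $\zeta$ of $\la^{n/2}$, multiplied by a unimodular constant, maps it onto $|\arg \zeta| \le \pi/4$. Let $G := \zeta (F - \rho^{-1} \sinh \theta)$ in the first case and $G := F - \cosh \theta$ in the second. This function is analytic in the sector for $t \ge t_0$, and $|G| \le K_1 e^{K_1 t}$, where $K_1$ depends only on $K$. Consider
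$$
H := G \, \frac{\zeta}{T} \exp \bigl( -6 (\zeta/T)^{3/2} \bigr).
$$
Since $6 \cos (3\pi/8) > 2$, we have $|H| \le |G| u e^{-2 u^{3/2}}$. In particular, $H \to 0$ at infinity.

On the arc $t = t_0$ we have $|H| \le C/T$. On the sides, for $t \le T^4$,
$$
|H| \le \psi(t) \, u \, e^{1 + u - 2 u^{3/2}} \le C \psi(t) \min\{ 1, u \}.
$$
For $t \ge T^4$ we have $u^{3/2} \ge t \sqrt T$. So $|H| \le K_1 t \, T^{-1} e^{-t} \le C/T$ there, provided $\sqrt T \ge K_1$. The maximum principle gives $|H| \le C \psi_T$ in the whole region. Finally, $|G| \le e^6 |H|$ for $t = T$.
\end{proof}

We have $|\sinh \theta - \theta| \le \eta^3$ for $|\la| = R$. Therefore \eqref{concl} implies
\begin{equation} \label{lin}
\Bigl| F(\la) - \sum_{l = 0}^{\nu} B_l \la^{-l} \Bigr| \le \frac{C (\psi_T + \eta^3)}{T}, \quad |\la| = R.
\end{equation}

\begin{lem} \label{lem:key}
Let $h$ be a polynomial, $0 < a < \pi$, $T = R^{n/2}$, and $|P_{jk}| \le K e^{Kt}$. Suppose that
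\begin{equation} \label{hypP}
|\rho P_{12} - \sinh \theta| + |P_{11} - \cosh \theta| \le \psi(t) e^{|\theta|}, \quad x \in [0, a], \quad \la \in \Gamma, \quad t_0 \le t \le T^4.
\end{equation}
There exist $\psi_* > 0$ and $C$, depending only on $n$, $K$, $t_0$, such that $\psi_T \le \psi_*$ implies
$$
T |P_{12}(x, \la)| + |P_{11}(x, \la) - 1| \le C \psi_T, \quad x \in [0, a], \quad |\la| \le R.
$$
\end{lem}

\begin{proof}
Since $\psi_T \ge 1/T$, we may assume $T \ge T_0$. Consider the continuous function
$$
\eta(x) := \sum_{l = 1}^{\nu} |\hat A_l(x)| R^{n/2 - l}, \qquad \eta(0) = 0.
$$
Let $x \in [0, a]$ be a point where $\eta(x) \le 1$. Then \eqref{lin} holds for $F = P_{12}(x, \cdot)$, $B_0 = 0$, and $B_l = \hat A_l(x)$. The function $P_{12}(x, \cdot)$ is entire, so
$$
\hat A_l(x) = \frac{1}{2 \pi \ii} \oint_{|\la| = R} \la^{l-1} \Bigl( \sum_{k = 1}^{\nu} \hat A_k(x) \la^{-k} - P_{12}(x, \la) \Bigr) d\la, \quad l = \overline{1, \nu}.
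$$
Estimating the integrals by \eqref{lin} and summing over $l$, we obtain
\begin{equation} \label{gap}
\eta(x) \le C_1 \bigl( \psi_T + \eta^3(x) \bigr) \quad \text{whenever} \:\: \eta(x) \le 1,
\end{equation}
with a constant $C_1 \ge 1$. Put $\eta_* := (2 C_1)^{-1/2}$ and choose $\psi_*$ so that $2 C_1 \psi_* < \eta_*$. By \eqref{gap}, the function $\eta$ takes no values in the interval $(2 C_1 \psi_T, \eta_*]$. It is continuous and vanishes at zero, hence $\eta(x) \le 2 C_1 \psi_T$ on all of $[0, a]$.

Thus Lemma~\ref{lem:circ} applies to $P_{12}$ and $P_{11}$ at every $x \in [0, a]$, and $|\theta| \le 2 C_1 \psi_T$ for $|\la| = R$. This proves the required estimate on the circle. The maximum principle extends it to the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
By Lemma~\ref{lem:M}, $\hat M$ is a polynomial in each of the three cases. Take $h = \hat M$ and any $a < \pi$. By \eqref{asP}, condition \eqref{hypP} holds for all $T$ with $\psi = C \eps_a$. This function is bounded and tends to zero, so $\psi_T \to 0$ as $T \to \iy$. Lemma~\ref{lem:key} gives $P_{12} = 0$ for $x \in [0, a]$ and all $\la$. Since $a$ is arbitrary, Lemma~\ref{lem:alg} completes the proof.
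\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Suppose that the estimate for $\hat M$ holds. Take $h = 0$ and $a' < b < a$. Since $\vv = \rho x + o(t)$, the last term in \eqref{asP} tends to zero on $\Gamma$ uniformly in $x \in [0, a']$. As above, Lemmas~\ref{lem:key} and~\ref{lem:alg} show that the coefficients coincide on $(0, a')$.

Conversely, if the coefficients coincide on $(0, a)$, then $\Phi^{[1]} \tilde \Phi - \Phi \tilde \Phi^{[1]}$ is constant on $[0, a]$ and equals $\hat M$. Evaluating it by \eqref{asS} at a point of $(b, a)$, we get the estimate.
\end{proof}

\section{Stability} \label{sec:stab}

We now estimate the difference of the potentials through the difference of the Weyl functions on one fixed circle. No restrictions are imposed on the location or the multiplicities of the eigenvalues. The exponent below is not optimized.

\begin{thm} \label{thm:stab}
Let $n \ge 2$ and $q, \tilde q \in \mathcal B_{\Omega}$. Suppose that $0 < \de \le 1/2$ and $|\hat M(\la)| \le \de$ at all points of the circle $|\la| = 1$ where $M$ and $\tilde M$ are finite. Then
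$$
\sum_{j = 0}^{n-1} \| q_j - \tilde q_j \|_{L_2(0, \pi)} \le C \Bigl( \ln \frac{1}{\de} \Bigr)^{-\frac{1}{36 n}},
$$
where $C$ depends only on $n$ and $\Omega$.
\end{thm}

\begin{proof}
Put $T := (\ln (1/\de))^{1/9}$. We may assume that $T$ is large, since otherwise the estimate is trivial. All the constants below depend only on $n$ and $\Omega$.

\smallskip

\textbf{Step 1.} The function $D := \Delta \tilde \Delta \hat M = \Delta \tilde \Delta_1 - \Delta_1 \tilde \Delta$ is entire. It satisfies $|D| \le K e^{Kt}$ everywhere and $|D| \le C \de$ for $|\la| = 1$. Hadamard's three circles theorem for the circles $t = 1$, $t = T^4$, $t = T^8$ and the maximum principle give
$$
|D(\la)| \le \bigl( C \de K e^{K T^8} \bigr)^{1/2} \le e^{-T^9/3}, \quad t \le T^4.
$$
Take $h = 0$. For $\la \in \Gamma$, $t_0 \le t \le T^4$, we have $|\hat M| \le C t^2 |D|$ and $|e^{\vv + \tilde \vv}| \le e^{Ct}$. So the last term in \eqref{asP} does not exceed $1/t$. Consequently, \eqref{hypP} holds with
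$$
a = \pi - T^{-1/2}, \qquad \psi(t) = C \bigl( t^{-1/n} + e^{-c t T^{-1/2}} \bigr).
$$
Then $\psi_T \le C \tau$, where $\tau := T^{-1/n}$. By \eqref{defP}, $y = P_{11} \tilde y + P_{12} \tilde y^{[1]}$ for $y = U$ and for $y = S$. Hence Lemma~\ref{lem:key} yields
$$
|\hat U(x, \la)| + |\hat S(x, \la)| \le C \tau, \quad x \in [0, a], \quad |\la| = 1.
$$

\textbf{Step 2.} Let $|\la| = 1$ and $V := q_0 + W - \la^n$, so that \eqref{eqv} reads $y'' = V y$. The second derivatives of $\hat U$ and $\hat S$ are bounded. By Landau's interpolation inequality, $|\hat U'| + |\hat S'| \le C \tau^{1/2}$ on $[0, a]$. Since $\hat V y = \hat y'' - \tilde V \hat y$ for $y = U, S$, we have
$$
\hat V = \hat V (U S' - S U') = \hat U'' S' - \hat S'' U' + O(\tau).
$$
Integration by parts gives $|\int_0^x \hat V \, ds| \le C \tau^{1/2}$ for $x \in [0, a]$. By Cauchy's formula in $\la$, the same bound holds for each $\int_0^x \hat q_j \, ds$. One more integration by parts gives
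$$
\int_0^a |\hat q_j|^2 \, dx \le \bigl( \sup |\hat q_j| + \Var \hat q_j \bigr) \max_{0 \le x \le a} \Bigl| \int_0^x \hat q_j \, ds \Bigr| \le C \tau^{1/2}.
$$
The interval $(a, \pi)$ contributes at most $C T^{-1/2} \le C \tau$. Thus $\| \hat q_j \|_{L_2} \le C \tau^{1/4}$, as required.
\end{proof}

\section{Failure of local solvability} \label{sec:sol}

For $n = 2$, small changes of finitely many weight numbers of a regular pencil again give spectral data \cite{BG21}. For real potentials under a positivity assumption, this is true for real changes and any $q_1 \in L_2$ \cite{HP12}. Here we show that nothing of this kind holds in $\mathcal Q_n$ for $n \ge 3$.

\begin{thm} \label{thm:rigid}
Let $n \ge 3$ and $\tilde q \in \mathcal B_{\Omega}$ for some $\Omega$. Suppose that the points $x$ with $\tilde q_{n-1}(x + 0) \ne \tilde q_{n-1}(x - 0)$ are dense in $(0, \pi)$. Let $q \in \mathcal Q_n$ be such that $\hat M$ has finitely many poles, and let one of the following conditions hold:

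(a) the total multiplicity of these poles is less than $n/2$;

(b) $\sigma$ is continuous.

\noindent Then $q = \tilde q$.
\end{thm}

In particular, among the pencils with $q_0 \in L_1(0, \pi)$, the problem $\tilde L$ is determined by its spectral data with any finite part removed.

\begin{proof}
By Lemma~\ref{lem:M}, $\hat M$ is rational. Take $h = \hat M$ in \eqref{defP}. Then
\begin{equation} \label{maps}
P_{11} \tilde \Phi + P_{12} \tilde \Phi^{[1]} = \Phi, \qquad P_{11} \tilde S + P_{12} \tilde S^{[1]} = S.
\end{equation}

\textbf{Step 1.} Fix a jump point $x \in (0, \pi)$ of $\tilde q_{n-1}$. We prove that $\hat A_l(x) = 0$ for all $l < n/2$. Suppose not, and let $l$ be the least index with $\hat A_l(x) \ne 0$. The leading term of $\theta$ is $\pm \ii \hat A_l(x) \la^{n/2 - l}$. Its arguments on the rays $\arg \la = 0$ and $\arg \la = 2\pi/n$ differ by $2 \pi l/n \in (0, \pi)$ modulo $\pi$. So it is not purely imaginary on at least one of these rays.

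Choose a narrow closed sector $\mathcal S$ with this ray as its bisector. There is an analytic branch $\varrho$ of $\sqrt{-\la^n}$ in $\mathcal S$ such that
$$
\vartheta := \varrho \sum_{k = 1}^{\nu} \hat A_k(x) \la^{-k} \quad \text{satisfies} \quad \re \vartheta \ge c |\la|^{1/2} \quad \text{for large} \:\: \la \in \mathcal S.
$$
The sides of $\mathcal S$ lie in some $\Sigma_{\ga}$. We denote them by $\Gamma_{\pm}$ in such a way that $\varrho = \pm \rho$ and $\vartheta = \pm \theta$ on $\Gamma_{\pm}$. By \eqref{asP}, $2 \varrho P_{12} e^{-\vartheta} \to 1$ on both sides, and by (PL) this holds uniformly in $\mathcal S$. Therefore the function
$$
X(\la) := \la \Bigl( \frac{P_{11}}{\varrho P_{12}} - 1 \Bigr)
$$
is analytic for large $\la \in \mathcal S$ and is $O(e^{Ct})$. By \eqref{asS}, $\Phi/\tilde \Phi = O(e^{-\vartheta})$ on $\Gamma_+$ and $S/\tilde S = O(e^{-\vartheta})$ on $\Gamma_-$. So \eqref{maps} gives
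$$
\frac{P_{11}}{\varrho P_{12}} = -\frac{\tilde \Phi^{[1]}}{\rho \tilde \Phi} + O(e^{-2\vartheta}) \quad \text{on} \:\: \Gamma_+, \qquad
\frac{P_{11}}{\varrho P_{12}} = \frac{\tilde S^{[1]}}{\rho \tilde S} + O(e^{-2\vartheta}) \quad \text{on} \:\: \Gamma_-.
$$
By \eqref{SPhi}, we may replace here $\tilde \Phi$ by $\tilde E_-$ and $\tilde S$ by $\tilde E_+$, with an error $O(e^{-ct})$. Now \eqref{fine} shows that $X(\la) \to -\tilde q_{n-1}(x \pm 0)/2$ along $\Gamma_{\pm}$. The two limits are different, which contradicts (PL).

\smallskip

\textbf{Step 2.} By density and continuity, $\hat A_l \equiv 0$ for all $l < n/2$. In particular, $q_{n-1} = \tilde q_{n-1}$, and $\theta$ is bounded. For each $x < \pi$, \eqref{asP} and (PL) now give $P_{12} = O(1/t)$ as $\la \to \iy$ in the whole plane. In case (a), the product of $P_{12}$ and the denominator of $h$ is entire and tends to zero. So $P_{12} = 0$, and Lemma~\ref{lem:alg} applies.

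In case (b), expand the entries of $P$ into Laurent series outside a fixed large circle. The coefficients are integrals over this circle, so they are absolutely continuous in $x$ and satisfy the relations obtained from \eqref{odeP}. Suppose that $P_{12} \not\equiv 0$. Then
$$
P_{12} = \sum_{k \le d} f_k(x) \la^k, \qquad f_d \not\equiv 0,
$$
for some $d$. By the equation for $P_{12}$, the function $P_{22} - P_{11}$ contains no powers higher than $\la^d$. Compare the coefficients of $\la^{d + n - 1}$ in the identity
$$
(P_{22} - P_{11})' = (Z + \tilde Z) P_{12} - 2 P_{21} - \hat \sigma (P_{11} + P_{22}).
$$
The left-hand side contributes zero. The first term on the right contributes $2 \tilde q_{n-1} f_d - 2 f_{d-1}$, and the other terms contribute continuous functions. Hence $\tilde q_{n-1}$ coincides a.e.\ with a continuous function on an interval where $f_d \ne 0$. This contradicts the density of the jumps. So $P_{12} = 0$, and Lemma~\ref{lem:alg} applies again.
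\end{proof}

\begin{cor} \label{cor:nosol}
For $n \ge 3$, there is a dense set of $\tilde q \in \mathcal Q_n$ with the following property. If any one weight number $\tilde M_{k,0}$ is changed and the remaining spectral data of $L(\tilde q)$ are kept, then the resulting collection is not the spectral data of any problem $L(q)$, $q \in \mathcal Q_n$.
\end{cor}

\begin{proof}
Weight numbers exist by Lemma~\ref{lem:M}(iii). Smooth potentials are dense in $\mathcal Q_n$, and the space of functions of bounded variation is continuously embedded in $W_2^s$ for $s < 1/2$. Adding to a smooth $q_{n-1}$ a small monotone function with dense jumps, we see that the potentials $\tilde q$ of Theorem~\ref{thm:rigid} are dense. If the changed data corresponded to some $q$, then $\hat M$ would have exactly one pole, a simple one. Theorem~\ref{thm:rigid}(a) would give $q = \tilde q$, a contradiction.
\end{proof}

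\section{Rational and fractional pencils} \label{sec:rat}

The argument of Section~\ref{sec:uniq} can be carried out at several singular points simultaneously. Fix distinct points $z_1, \dots, z_m \in \mathbb C$, nonzero complex numbers $r_k$, and integers $n_k \ge 1$. Put $\mu_k := r_k/(\la - z_k)$ and consider the equation
\begin{equation} \label{eqrat}
-y'' + \Bigl( \sum_{j = 0}^{n-1} \la^j q_j(x) + \sum_{k = 1}^m \sum_{j = 1}^{n_k - 1} \mu_k^j q_{kj}(x) \Bigr) y = \Bigl( \la^n + \sum_{k = 1}^m \mu_k^{n_k} w_k(x) \Bigr) y, \quad x \in (0, \pi).
\end{equation}
Here $q \in \mathcal Q_n$, $q_{kj} \in W_2^s(0, \pi)$ with $s = \max\{ 0, 2j/n_k - 3/2 \}$, and the functions $w_k \in W_2^1[0, \pi]$ are positive on $[0, \pi]$. All the new terms are included in $W$ in \eqref{sys}. The Weyl function is defined as before and is meromorphic in $\mathbb C \setminus \{ z_1, \dots, z_m \}$.

\begin{thm} \label{thm:rat}
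The Weyl function of equation \eqref{eqrat} uniquely determines all the coefficients $q_j$, $q_{kj}$, and $w_k$.
\end{thm}

\begin{proof}
Let $M = \tilde M$. Put $\mu_0 := \la$, $n_0 := n$, $w_0 := 1$, and fix $a < \pi$. For $h = 0$, the function $P_{12} = S \tilde \Phi - \Phi \tilde S$ is analytic in $\mathbb C \setminus \{ z_1, \dots, z_m \}$.

\smallskip

\textbf{Step 1.} Fix $k \in \{ 0, \dots, m \}$ and write $w = w_k$. As $\mu_k \to \iy$, the other $\mu_i$ stay bounded. The Liouville substitution
$$
\xi = \int_0^x \sqrt{w(s)} \, ds, \qquad Y = w^{1/4} y, \qquad Y^{[1]} = w^{-1/4} y^{[1]}
$$
transforms \eqref{sys} into a system of the same form in the variable $\xi$. In it, $\sigma$ is replaced by $w^{-1/2}(\sigma + w'/(4w)) \in L_2$ and $Z$ by $Z/w$. For $0 \le s < 1/2$, the space $W_2^s$ is preserved by this change of variable and by division by $w$. So we obtain a pencil of degree $n_k$ in the parameter $\mu_k$, with an additional term as in Remark~\ref{rem:W0}. Marking its objects by a circle, we have
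$$
S = (w(0) w(x))^{-1/4} S^{\circ}, \qquad \Phi = (w(0)/w(x))^{1/4} \Phi^{\circ}, \qquad M = w(0)^{1/2} M^{\circ}.
$$
The asymptotics of $M^{\circ}$ give $w(0) = \tilde w(0)$. Therefore
$$
F := (w \tilde w)^{1/4} P_{12} = S^{\circ}(\xi(x)) \, \tilde \Phi^{\circ}(\tilde \xi(x)) - \Phi^{\circ}(\xi(x)) \, \tilde S^{\circ}(\tilde \xi(x)).
$$
By \eqref{asS}, this function satisfies \eqref{hyp} in the variable $\mu_k$, with $n_k$ in place of $n$, for all $T$ and $x \in [0, a]$. The function $\psi$ is bounded and tends to zero, and it can be chosen common to all $k$. The difference of the phases has coefficients $B_{kl}(x)$, $0 \le l \le n_k/2$, which are continuous in $x$ and vanish at $x = 0$. Here $B_{k0} = \xi - \tilde \xi$, and in particular $B_{00} = 0$.

\smallskip

\textbf{Step 2.} For large $T$, put $R_k := T^{2/n_k}$ and
$$
\eta(x) := \sum_{k, l} |B_{kl}(x)| R_k^{n_k/2 - l}, \qquad g_k(\la) := (w_k \tilde w_k)^{-1/4} \sum_l B_{kl}(x) \mu_k^{-l}.
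$$
The sets $\mathcal D_k := \{ |\mu_k| \ge R_k \}$ are disjoint discs on the Riemann sphere. Denote the complement of their union by $\mathcal G$. The function $g_k$ is analytic in $\mathcal D_k$, and $g_0(\iy) = 0$. If $\eta(x) \le 1$, then \eqref{lin} gives
$$
|P_{12} - g_k| \le C (\psi_T + \eta^3)/T \quad \text{on} \:\: \partial \mathcal D_k.
$$
Orient the circles as the boundary of $\mathcal G$. Since $P_{12}$ is analytic in the closure of $\mathcal G$, Cauchy's formula yields
$$
g_k(\la) = \sum_{i = 0}^m \frac{1}{2 \pi \ii} \oint_{\partial \mathcal D_i} \frac{P_{12}(x, s) - g_i(s)}{s - \la} \, ds, \quad |\mu_k(\la)| = 2 R_k.
$$
For such $\la$, the integrals $\oint_{\partial \mathcal D_i} |ds|/|s - \la|$ are bounded uniformly in $T$. Hence $|g_k| \le C (\psi_T + \eta^3)/T$ on the circle $|\mu_k| = 2 R_k$. Cauchy's estimates for the coefficients of $g_k$ now give \eqref{gap}.

As in Lemma~\ref{lem:key}, it follows that $\eta \le C \psi_T$ on $[0, a]$ for large $T$. So $|P_{12}| \le C \psi_T/T$ on $\partial \mathcal G$, and thus in $\mathcal G$. Letting $T \to \iy$, we get $P_{12} = 0$. The proof of Lemma~\ref{lem:alg} applies without change, because the functions $\la^j$ and $\mu_k^j$ are linearly independent.
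\end{proof}

For example, Theorem~\ref{thm:rat} covers the layered Lorentz medium
$$
-y'' = \la^2 \Bigl( 1 + \sum_k \frac{w_k(x)}{\om_k^2 - \la^2 - \ii \ga_k \la} \Bigr) y
$$
with known constants $\om_k$, $\ga_k$ and distinct nonzero poles. One Weyl function determines all the positive profiles $w_k \in W_2^1[0, \pi]$.

Finally, let $\al_0 > \al_1 > \dots > \al_m > 0$ be fixed real numbers, and consider the equation
\begin{equation} \label{eqfrac}
-y'' + \Bigl( s^{\al_0} + \sum_{j = 1}^m s^{\al_j} p_j(x) + q_0(x) \Bigr) y = 0, \quad x \in (0, \pi), \quad s > 0.
\end{equation}
For $\al_0 \le 2$, this is the Laplace transform of a multi-term time-fractional diffusion or wave equation. In two and more space dimensions, the coefficients of such diffusion equations can be recovered from the Dirichlet-to-Neumann map \cite{LIY16}. In one dimension, the data at a fixed $s$ are only finitely many numbers, so a different argument is needed.

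\begin{cor} \label{cor:frac}
Let $q_0 \in W_2^{-1}(0, \pi)$, and let $p_1, \dots, p_m$ have bounded variation. Then the values of the Weyl function of \eqref{eqfrac} on any interval of $s$ uniquely determine $q_0, p_1, \dots, p_m$.
\end{cor}

\begin{proof}
Replace the powers $s^{\al_j}$ by independent variables $\zeta_j$. For two such equations, $D := \Delta \tilde \Delta_1 - \Delta_1 \tilde \Delta$ becomes an entire function $\sum_{\mathbf k} d_{\mathbf k} \zeta^{\mathbf k}$ on $\mathbb C^{m+1}$. If the Weyl functions agree on an interval, then $\sum_{\mathbf k} d_{\mathbf k} s^{\al \cdot \mathbf k} = 0$ for all $s > 0$ by analyticity. Every bounded set contains the exponent $\al \cdot \mathbf k$ for only finitely many $\mathbf k$. Letting $s \to 0$, we find successively that $\sum_{\al \cdot \mathbf k = p} d_{\mathbf k} = 0$ for every real $p$.

The vectors that satisfy all the integer linear relations satisfied by $\al$ form a subspace, in which rational points are dense. So this subspace contains an integer vector $\beta$ with $\beta_0 > \dots > \beta_m > 0$. The equality $\al \cdot \mathbf k = \al \cdot \mathbf k'$ implies $\beta \cdot \mathbf k = \beta \cdot \mathbf k'$. Hence $D(z^{\beta_0}, \dots, z^{\beta_m}) \equiv 0$. Setting $n = \beta_0$ and $z = e^{\ii \pi/n} \la$, we obtain two pencils of form \eqref{eqv} with equal Weyl functions. It remains to apply Theorem~\ref{thm:uniq}.
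\end{proof}

\section{Appendix}

This section contains the proof of Lemma~\ref{lem:E}, with the additional term $W_0$ of Remark~\ref{rem:W0}. We use three standard facts about the spaces $W_2^s$, $0 \le s < 1/2$ (see \cite{Tri78}). Extension by zero is bounded from $W_2^s(0, \pi)$ to $W_2^s(\mathbb R)$. The embedding $W_2^s \subset L_p$ holds with $1/p = 1/2 - s$. For $f \in W_2^s(\mathbb R)$, we have $\| f(\cdot + r) - f \|_2 = o(|r|^s)$ as $r \to 0$. We extend all the coefficients by zero and write $\| \cdot \|_p$ for the $L_p$-norm. Recall that $\re \rho \ge t \sin \ga$ in $\Sigma_{\ga}$.

\smallskip

\textbf{Step 1.} We split the potential into a bounded part and a part that is small in $L_1$. For $1 \le l \le \nu$, we have $s_{n-l} = \max\{ 0, 1/2 - 2l/n \}$, so $q_{n-l} \in L_{n/(2l)}$. Therefore
$$
g := \sum_{l = 1}^{\nu} |q_{n-l}|^{1/l} \in L_{n/2}.
$$
The square root defining $c_l$ is analytic and bounded for $|\zeta| g \le 1/4$. By Cauchy's estimates, $|c_l| \le C g^l$, so $c_l \in L_1$.

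Put $\kappa := (\sin \ga)/(8n)$. Let $\chi$ be the nearest-point projection of $\mathbb C$ onto the disc $|\zeta| \le \kappa$; it is $1$-Lipschitz. Define
\begin{gather*}
v := \frac{W + W_0}{\rho^2} = -\sum_{l = 1}^{n-1} \la^{-l} q_{n-l} + \frac{W_0}{\rho^2}, \qquad v_1 := -\sum_{l = 1}^{\nu} \chi(\la^{-l} q_{n-l}), \\
v_2 := v - v_1, \qquad z := \sqrt{1 + v_1}.
\end{gather*}
Then $|z - 1| \le (\sin \ga)/8$. We claim that the following quantities tend to zero as $t \to \iy$:
\begin{align*}
\beta_1 & := t \| v_2 \|_1, & \beta_2 & := \sup_{0 \le x \le \pi} \Bigl| \rho \int_0^x z \, ds - \vv(x, \la) \Bigr|, \\
\beta_3 & := t \sup_{0 < r \le 1/t} \| z(\cdot + r) - z \|_2^2, \quad & \beta_4 & := \sup_x \int_x^{x + 1/t} \Bigl( |\sigma| + \frac{|\sigma|^2}{t} + t |v| \Bigr) ds.
\end{align*}

Outside the set $\mathcal X := \{ x \colon g(x) > \kappa |\la| \}$, the map $\chi$ changes nothing. On $\mathcal X$, we have $(g/|\la|)^l \le C (g/|\la|)^{n/2}$ for $0 \le l \le \nu$. Since $\nu + 1 \ge (n + 1)/2$, it follows that
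$$
\beta_1 \le C \int_{\mathcal X} g^{n/2} \, dx + C |\la|^{-1/2}, \qquad
t \Bigl| z - 1 - \sum_{l = 1}^{\nu} c_l \la^{-l} \Bigr| \le C g^{n/2} \min \Bigl\{ 1, \Bigl( \frac{g}{|\la|} \Bigr)^{1/2} \Bigr\}.
$$
In the second inequality, we have used Cauchy's estimate of the Taylor remainder outside $\mathcal X$. By dominated convergence, $\beta_1, \beta_2 \to 0$. Next, for $0 < r \le 1/t$,
$$
\| z(\cdot + r) - z \|_2 \le \sum_{l = 1}^{\nu} o\bigl( t^{-2l/n - s_{n-l}} \bigr) = o(t^{-1/2}),
$$
so $\beta_3 \to 0$. Finally, let $I$ be an interval of length $1/t$. H\"older's inequality gives
$$
t |\la|^{-l} \int_I |q_{n-l}| \, ds \le \| q_{n-l} \|_{L_{n/(2l)}(I)}, \quad l \le \nu,
$$
and the right-hand side tends to zero uniformly in $I$. Together with $\beta_1 \to 0$ and $\sigma \in L_2$, this gives $\beta_4 \to 0$.

Let $\eps(t)$ be the supremum of $|\rho|^{-1} + \beta_1 + \dots + \beta_4$ over all $\la \in \Sigma_{\ga}$ with $|\rho| \ge t$. If $q \in \mathcal B_{\Omega}$ and $n \ge 2$, then $g$ and $\sigma$ are bounded, $\mathcal X$ is empty for large $t$, and $\| q_j(\cdot + r) - q_j \|_2^2 \le C r$. In this case, the same estimates give $\beta_4 \le C/|\la|$ and $\eps \le C |\la|^{-1/2} = C t^{-1/n}$.

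\smallskip

\textbf{Step 2.} The function
$$
E_-(x, \la) := \exp \Bigl( -\int_0^x (\rho \om - \sigma) \, ds \Bigr)
$$
solves \eqref{sys} with $E_-^{[1]} = -\rho \om E_-$, provided $\om$ satisfies the Riccati equation
\begin{equation} \label{ric}
\om' = \rho (\om^2 - z^2) - 2 \sigma \om + f, \qquad f := \frac{\sigma^2}{\rho} - \rho v_2.
\end{equation}
Note that $\| f \|_1 \le C \eps$. For $\om = 1 + u$ and $u(\pi) = 0$, equation \eqref{ric} takes the form
\begin{equation} \label{inteq}
u(x) = -\int_x^{\pi} e^{-2 \rho (s - x)} \Bigl( \rho u^2 - 2 \sigma (1 + u) + \frac{\sigma^2}{\rho} - \rho v \Bigr) ds.
\end{equation}
On the ball $\| u \|_{\iy} \le r \le 1$, the right-hand side is bounded by $C (r^2 + \beta_4)$ and has Lipschitz constant at most $C (r + \beta_4)$. For large $t$, the contraction principle gives a solution with $\| u \|_{\iy} \le C \beta_4$. This proves the second relation in \eqref{asE} for $E_-$.

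If $q \in \mathcal B_{\Omega}$ and $n \ge 3$, then $u = O(1/\la)$ and $1/t = o(1/|\la|)$. For fixed $x \in (0, \pi)$, \eqref{inteq} then gives
$$
u(x) = -\frac{\rho}{\la} \int_x^{\pi} e^{-2 \rho (s - x)} q_{n-1}(s) \, ds + o\Bigl( \frac{1}{\la} \Bigr) = -\frac{q_{n-1}(x + 0)}{2 \la} + o\Bigl( \frac{1}{\la} \Bigr).
$$
This is \eqref{fine} for $E_-$.

\smallskip

\textbf{Step 3.} We compare $\om$ with $z$ in $L_2(0, \pi)$. Put $z_1(x) := t \int_x^{x + 1/t} z \, ds$. Then $z_1(\pi) = 1$, $\| z - z_1 \|_2^2 \le \beta_3/t$, and $\| z_1' \|_2^2 \le t \beta_3$. By \eqref{ric}, the difference $d := \om - z_1$ satisfies
$$
d' = \rho (\om + z_1) d + f_1 + f, \qquad d(\pi) = 0, \qquad f_1 := \rho (z_1^2 - z^2) - 2 \sigma \om - z_1'.
$$
Here $\| f_1 \|_2^2 \le C t \eps$ and $\re (\rho (\om + z_1)) \ge t \sin \ga$ for large $t$. Multiplying by $\bar d$, integrating over $(0, \pi)$, and taking real parts, we get
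$$
t \sin \ga \, \| d \|_2^2 \le \| f_1 \|_2 \| d \|_2 + \| d \|_{\iy} \| f \|_1.
$$
Hence $t \| d \|_2^2 \le C \eps$, and so $t \| \om - z \|_2^2 \le C \eps$.

Since $\om^2 - z^2 = 2 \om (\om - z) - (\om - z)^2$, equation \eqref{ric} can be rewritten as
$$
2 (\rho \om - \sigma) = 2 \rho z + \frac{\om'}{\om} + \frac{\rho (\om - z)^2 - f}{\om}.
$$
The integrals of the last two terms over $(0, x)$ are $O(\eps)$. Therefore
$$
\int_0^x (\rho \om - \sigma) \, ds = \rho \int_0^x z \, ds + O(\eps) = \vv(x, \la) + O(\eps).
$$
This proves the first relation in \eqref{asE} for $E_-$. Inequality \eqref{mono} follows from $\re (\rho z) \ge (t \sin \ga)/2$ and the bound for $\beta_2$.

To construct $E_+$, apply the above to the coefficients $q_j(\pi - x)$, $W_0(\pi - x, \la)$, and $-\sigma(\pi - x)$. Then replace $x$ by $\pi - x$ in the resulting solution and normalize it at $x = 0$. Lemma~\ref{lem:E} is proved. \qed

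\end{document}
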